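# Surface Magnetization of the Eight-Vertex Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the spontaneous magnetization of the Ising spins at a free edge of Baxter's eight-vertex model, throughout the ordered phase and for all values of the four-spin and surface couplings. It is an infinite product which vanishes at criticality with the exponent $\beta_1=\frac{\pi^2}{8\mu(\pi-\mu)}$, where $\mu$ parametrises the four-spin interaction. The result follows from a functional relation for the overlap of two boundary ground states. The transfer matrix is not diagonalised, and all analytic properties that we use are proved. The known Ising result is recovered at $\mu=\pi/2$.

---

The eight-vertex model is the standard solved example of continuously varying critical behaviour [1]. In spin language it consists of two Ising lattices joined by a four-spin interaction $M$ [2]. If $e^{2M}=\tan(\mu/2)$ at the critical point, the bulk exponents are $\alpha_b=2-\pi/\mu$ and $\nu=\pi/2\mu$ [1,3]. Batchelor and Zhou [4] carried the theory over to an open boundary. By solving an inversion relation under analyticity assumptions they found $\alpha_s=2-\pi/2\mu$ and $\alpha_1=1-\pi/\mu$, and they left the other surface exponents open. In scaling theory [5] these two exponents are already fixed by the bulk. The independent surface exponent is $\beta_1$, which describes the vanishing of the surface magnetization $m_1$.

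For the Ising model $m_1$ is known exactly [6,7], and the boundary spin correlations keep their Ising form under small perturbations of a single lattice [8]. For the eight-vertex model, later work has given the boundary polarization and other arrow correlations [9] and the surface energy for general boundary fields [10]. These do not determine $m_1$, since an Ising spin is a product of infinitely many arrows. That product turns out to be an overlap of ground states with different boundary fields. Such overlaps have been studied for the XXZ chain [11]. For the related Ashkin–Teller model the surface spin dimension has been conjectured from numerical and conformal arguments [12]. Here we obtain $m_1$ exactly and prove that, for $0<\mu<\pi$,

$$\beta_1=\frac{\pi^2}{8\mu(\pi-\mu)}. \tag{1}$$

Place spins $\pm1$ on the faces of a square lattice on a cylinder, with columns of faces numbered $0,\dots,N$. The four spins around a vertex have weight $\exp(Js_1s_3+Js_2s_4+Ms_1s_2s_3s_4)$. The spins in column $N$ are fixed to $+1$, and those in column $0$ are free. Every second spin of column $0$ is coupled to the next such spin with an arbitrary real strength $J_s$, so that $J_s=0$ is the plain free edge. If $s_0$ is one of these spins, then $m_1=\lim_{N\to\infty}\langle s_0\rangle$, with the circumference sent to infinity first. We work in the ordered phase $e^{2M}\sinh2J>1$.

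Give an edge the state $\uparrow$ or $\downarrow$ according as the adjacent spins agree or differ. The vertex weights are then the entries of

$$\check R(u)=\tfrac12\left[(c+a)+(c-a)\sigma^z\sigma^z+(b+d)\sigma^x\sigma^x-(b-d)\sigma^y\sigma^y\right], \tag{2}$$

$$a=\mathrm{snh}(\lambda-u),\quad b=\mathrm{snh}\,u,\quad c=\mathrm{snh}\,\lambda,\quad d=k\,abc. \tag{3}$$

Here $\mathrm{snh}\,u=-i\,\mathrm{sn}(iu)$ has modulus $0<k<1$ and half-period magnitudes $I,I'$. We have $0<\lambda<I'$ and put $\mu=\pi\lambda/I'$. Our lattice has $u=\lambda/2$, so that $e^{-4J}=k\,\mathrm{snh}^2(\lambda/2)$ and $e^{4M}=k\,\mathrm{snh}^2\lambda$.

These are Baxter's principal-regime weights with alternate arrows reversed. They obey the Yang–Baxter equation and $\check R(u)\check R(-u)=\rho(u)=c^2-b^2$. With $\mathcal P$ the permutation, $R=\mathcal P\check R$ has the crossing symmetry $R(\lambda-u)=R(u)^{t_1}$. In particular $\check R(\lambda)=c|\omega\rangle\langle\omega|$, where $\omega={\uparrow\uparrow}+{\downarrow\downarrow}$.

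The left and right boundaries are described by

$$K(u)=1+hf(u)\sigma^x,\qquad L(u)=1+\frac{g(u)}{g(\lambda/2)}\sigma^z, \tag{4}$$

where $f=\mathrm{snh}\,u/(1+k\,\mathrm{snh}^2u)$ and $g=\mathrm{snh}\,u/[\mathrm{cn}(iu)\,\mathrm{dn}(iu)]$. Both matrices solve the reflection equation [13]

$$\check R(u-v)K_1(u)\check R(u+v)K_1(v)=K_1(v)\check R(u+v)K_1(u)\check R(u-v). \tag{5}$$

By the addition theorem for snh, both also satisfy

$$\mathrm{tr}_2\!\left[K_2(\lambda-u)\check R(2u)\right]=[c+a(2u)]\,K_1(u). \tag{6}$$

The matrix $L(\lambda/2)=2|{\uparrow}\rangle\langle{\uparrow}|$ fixes the far edge, while $e^{-2J_s}=hf(\lambda/2)$. We write $h=1/f(\xi)$. Every $h>0$ arises from $\xi\in(0,\tfrac12I']$ or $\xi\in\tfrac12I'+i[0,I)$, and $J_s=0$ is $\xi=\lambda/2$. The eigenvectors of $\sigma^x$ are denoted by $|\pm\rangle$, and the corresponding eigenvalues of $K$ by $K_\pm$.

From now on we mostly use the multiplicative variables

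$$\zeta=e^{-\pi u/2I},\quad x=e^{-\pi\lambda/2I},\quad y=e^{-\pi\xi/2I},\quad q=e^{-\pi I'/2I}. \tag{7}$$

Let $(z;q)=\prod_{n\ge0}(1-zq^n)$ and $\chi(\zeta)=(y\zeta;-q)(q\zeta/y;-q)$. Comparison of zeros and poles gives

$$1\pm hf=\mathrm{const}\;\frac{\chi(\pm\zeta)\chi(\mp1/\zeta)}{(-q\zeta^2;q^2)(-q/\zeta^2;q^2)},\qquad
\log\chi=-\sum_{n\ge1}\frac{e_n(y)\,\zeta^n}{n\,[1-(-q)^n]}, \tag{8}$$

where $e_n(y)=y^n+(q/y)^n$. We allow complex $y$ with $q<|y|<1$. The field $h$ is an analytic function of $y+q/y$, which ranges over the interior of an ellipse, and $y\to-y$ reverses its sign.

Suppose that $\varrho(\zeta)=\varrho(1/\zeta)$ is analytic and nonzero near $|\zeta|=1$, with $\log\varrho=\varrho_0+\sum_{n\ge1}\varrho_n(\zeta^n+\zeta^{-n})$. Then

$$\log\kappa=\frac{\varrho_0}2+\sum_{n\ge1}\varrho_n\frac{\zeta^n+x^n\zeta^{-n}}{1+x^n} \tag{9}$$

solves $\kappa(\zeta)\kappa(1/\zeta)=\varrho(\zeta)$ and $\kappa(x/\zeta)=\kappa(\zeta)$. This solution is analytic and nonzero near the annulus $x\le|\zeta|\le1$. We divide $\check R$ and $K$ by such factors $\kappa_b$ and $\kappa_h$, so that $\check R(\zeta)\check R(1/\zeta)=K(\zeta)K(1/\zeta)=1$. Then $\check R$ is unitary on the unit circle.

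Likewise we put $\tilde L(\zeta)=L(\lambda-u)/\kappa_0(\zeta)$, with $\kappa_0$ chosen so that the diagonal matrix $\Gamma(\zeta)=\mathrm{tr}_2[\tilde L_2(\zeta)\check R(\zeta^2)]$ obeys $\Gamma(\zeta)\Gamma(1/\zeta)=1$. This is possible because, on the unit circle, the only zeros of $c+a(2u)$ are simple ones at $\zeta=\pm i$, which cancel the poles of $L$.

The low-temperature limit is $x\to0$ at fixed $\mu$. Near the unit circle it gives $\check R\to\mathrm{diag}(1,\zeta,\zeta,1)$, $\tilde L\to|{\uparrow}\rangle\langle{\uparrow}|$ and $\Gamma\to\mathrm{diag}(1,\zeta^2)$. By continuity the entry $\Gamma_\uparrow$ has winding number zero for every $x$.

Let $\check R_j$ act on sites $j,j+1$. The commuting double-row transfer matrices [14], with column rapidities $z_j$, are

$$T(\zeta|z_1,\dots,z_N)=\mathrm{tr}_{N+1}[\tilde L_{N+1}(\zeta)U(\zeta)],\qquad U=S(\zeta)K_1(\zeta)\hat S(\zeta), \tag{10}$$

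where $S=\check R_N(\zeta/z_N)\cdots\check R_1(\zeta/z_1)$ and $\hat S(\zeta)=S(1/\zeta)^{-1}$. Unless stated otherwise all $z_j=1$. Our lattice is generated by $T(\sqrt x)$, and $T(1)=1$.

Crossing turns $T(x/\zeta)$ into the mirror image of $T(\zeta)$. Expand $L$ by (6), slide the extra vertex across with the Yang–Baxter equation, and contract it by (6) again. This shows that $T(x/\zeta)=T(\zeta)$. The poles of $K$ and $\tilde L$ lie at $u=\frac12I'+iI$ and $u=\lambda+iI$ (mod $2iI$), and their images under $u\to\lambda-u$ are regular points. Hence $T$ is analytic on the annulus.

Three exact properties will be needed. Conjugation by $\check R_j(z_j/z_{j+1})$ interchanges $z_j$ and $z_{j+1}$. Equation (5) gives

$$K_1(z)\,T(\zeta|1/z,\dots)=T(\zeta|z,\dots)\,K_1(z). \tag{11}$$

Finally, adding a column of rapidity $z$ on the right gives

$$T(z|\dots,z)=U(z)\,\Gamma_{N+1}(z),\qquad T(1/z|\dots,z)=T(z|\dots,z)^{-1}. \tag{12}$$

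We first show that conjugation by $S$ hardly spreads a local operator. The mechanism is the one behind the quasilocal charges of spin chains [15]. With $S_n=\check R_n\cdots\check R_1$, write $S_n\sigma_1^\alpha S_n^{-1}$ as an operator on sites $1,\dots,n$ plus $\sum_\beta W_n^{\alpha\beta}\sigma^\beta_{n+1}$. We claim that

$$\|W_n\|\le C\theta^n,\qquad\theta<1, \tag{13}$$

in a thin annulus around $|\zeta|=1$, uniformly for $0\le x\le x_0<1$. The $3\times3$ operator matrix $W_n$ is a product of $n$ one-site factors, so its norm is submultiplicative. By compactness it is therefore enough to show that $W_n\to0$ at each point of the unit circle.

Take $\lambda<\frac12I'$, and regard $2\times2$ matrices as vectors in two spaces $0,0'$, so that the identity becomes $\omega$. By crossing, one step of the conjugation is $\mathcal L=R_{0j}(u)R_{0'j}(u+\lambda)/\rho(u)$, with unnormalised $R$. It fixes $\omega$, and $W_n$ is the product of $n$ such steps modulo $\omega$. On the line $\mathrm{Re}\,u=-\lambda/2$ we have $\rho(u+\lambda)=\overline{\rho(u)}$, and the Yang–Baxter equation gives

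$$\mathcal L^\dagger\,\check R_{00'}(-\lambda)\,\mathcal L=\check R_{00'}(-\lambda). \tag{14}$$

The matrix $\check R(-\lambda)$ annihilates $\omega$. Its other eigenvalues, $2c$ and $(1\pm kc^2)\,\mathrm{snh}\,2\lambda$, are positive. Thus $\|W_n\|\le C$ on this line. The same holds on $\mathrm{Re}\,u=\lambda/2$, since $W_n^{\alpha\beta}(u)^\dagger=W_n^{\alpha\beta}(-\bar u)$. Between the lines $W_n$ is analytic and periodic, with a zero of order $n$ at $u=0$. The Schwarz lemma now gives exponential decay.

The case $\lambda>\frac12I'$ follows from $\check R(u;I'-\lambda)\propto\sigma_1^y\check R(-u;\lambda)\sigma_1^y$, on conjugating alternate sites by $\sigma^y$. At $\lambda=\frac12I'$ the gate is proportional to $\exp(i\phi\,\sigma^x\sigma^x+i\phi'\sigma^z\sigma^z)$ with $|\tan\phi|=|b/c|<1$. Multiplying out shows that every term of $W_n$ gains a factor $\sin2\phi$ at least once in two steps, apart from one exceptional step, and there are $O(n)$ terms. At $x=0$ one has $W_2=0$. This proves (13).

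Write $A\approx A'$ if $\|A-A'\|\le C\theta^N$ for some $\theta<1$. Call an operator *localised at* $j$ if, for every $n$, it lies within $C\theta^n$ of an operator acting within distance $n$ of site $j$. A *left* or *right* operator is one localised at that end of the chain. Left and right operators commute up to $\approx$. By (13) and its mirror image, conjugation by any run of consecutive gates of $S$ or $\hat S$ preserves localisation.

All constants are uniform in $N$ and on compact sets of parameters. The estimates hold in a thin annulus, chosen so that $\theta^N$ dominates the growth $e^{O(N|\mathrm{Re}\,u|)}$ of non-unitary products. They may therefore be differentiated in $\zeta$.

We allow the left boundary to include one extra column, with rapidity $z$ within a small fixed distance $\delta$ of the unit circle. This replaces $K$ by $\mathcal K(\zeta|z)=\check R_1(\zeta/z)K_1(\zeta)\check R_1(\zeta z)$. Let $T_*$ be the transfer matrix with $K=1$ and no extra column. Since $\ell=SKS^{-1}$ is a left operator, it can be taken outside the trace in (10), and

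$$T\approx\ell\,T_*. \tag{15}$$

The same holds with $\mathcal K$ in place of $K$. Next, let $\mathcal P$ interchange sites $N+1$ and $N+2$. Because $U(1/\zeta)=U(\zeta)^{-1}$,

$$Y(\zeta)\equiv U(\zeta)T(1/\zeta)=\mathrm{tr}_{N+2}\!\left[\tilde L_{N+2}(1/\zeta)\,U\mathcal PU^{-1}\mathcal P\right] \tag{16}$$

is a right operator, and it is insensitive, up to $\approx$, to changes at the left end. The same is then true of $T(\zeta)T(1/\zeta)=\mathrm{tr}_{N+1}[\tilde LY]$. To evaluate this product we may set $z_1=\zeta$, move that column to the right end, and use (12). The result is

$$T(\zeta)T(1/\zeta)\approx1,\qquad T\approx Y^{-1}U. \tag{17}$$

For large $N$ we can therefore define

$$\mathcal N=\frac1{2\pi i}\oint_{|\zeta|=1}T(\zeta)^{-1}\,dT(\zeta). \tag{18}$$

The matrices $T(\zeta)$ commute and are single valued, so $e^{2\pi i\mathcal N}=1$ exactly. The eigenvalues of $\mathcal N$ are the winding numbers of the eigenvalues of $T$. When $|z_j|=1$, crossing shows that a winding number is half the number of zeros in the annulus, and so is nonnegative. If $h$ is also real, then $T(\zeta)^\dagger=T(1/\zeta)$ on the circle and $\mathcal N$ is Hermitian.

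Inserting (17) into (18) shows that $\mathcal N$ is, up to $\approx$, a sum of terms localised at the successive sites. Two further properties follow.

(i) Changing the left boundary changes $\mathcal N$ by a left operator. Indeed (15) gives $T^{-1}dT\approx T_*^{-1}dT_*+T_*^{-1}(\ell^{-1}d\ell)T_*$.

(ii) Adding a column on the right changes $\mathcal N$ by a right operator which is insensitive to the left end. Indeed the new transfer matrix, multiplied by the old $T(1/\zeta)$, equals $\mathrm{tr}_{N+2}[\tilde L\,\check R_{N+1}(\zeta/z)\,Y\check R_{N+1}(\zeta z)]$, and we argue as in (i).

The projector onto the kernel of $\mathcal N$ is

$$P=\frac1{2\pi}\int_0^{2\pi}e^{is\mathcal N}ds. \tag{19}$$

By (i), $\mathcal N$ differs from the Hermitian $\mathcal N_*$ by a bounded operator. Hence *$P$ is analytic in $y$ and $z$ and is bounded uniformly in $N$, even for complex boundary fields.* This bound takes the place of the usual analyticity assumptions.

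The rank of $P$ is constant under deformation to $x=h=0$, $z=1$. There $T$ is diagonal with entries $\zeta^{2m}$, where $m$ counts the antiparallel neighbours in $\sigma_1,\dots,\sigma_N,\uparrow$. So $P$ has rank one. For $|z_j|=1$ the corresponding eigenvalue $\tau(\zeta)$ has no zeros in the annulus, and $\tau(1)=1$. Equations (17) and (9) then give $\tau\approx1$. The unnormalised eigenvalue is thus $\kappa_b^{2N}\kappa_h\kappa_0[1+O(\theta^N)]$, which justifies the inversion method of [4] for these boundary weights.

The homogeneous $T$ is symmetric, so $P=\Psi_y\Psi_y^{\,t}$ with $\Psi_y^{\,t}\Psi_y=1$ and $\|\Psi_y\|^2=\|P\|$. As the ellipse is simply connected, $\Psi_y=\Psi_{q/y}$ can be chosen analytic in $y$.

For $h>0$ the matrix $T(\sqrt x)$ has positive entries, and its Perron vector is an eigenvector of $\mathcal N$. The integer eigenvalue cannot change as we deform to $h=x\to0$, where $T(\sqrt x)$ becomes proportional to the projector onto $|{\uparrow\cdots\uparrow}\rangle$. Hence $\Psi_y$ is the Perron vector.

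Now $s_0=\sigma^z_1\cdots\sigma^z_N$, and conjugation by this operator reverses $h$. It therefore maps $\Psi_y$ to $\Psi_{-y}$, the sign being fixed at $h=x=0$. We conclude that

$$\langle s_0\rangle=O(y,-y),\qquad O(y,y')=\Psi_{y'}^{\,t}\Psi_y. \tag{20}$$

To determine the overlap $O$ we insert a single row between the two states,

$$X(z;y,y')=\langle+,\Psi_{y'}|\,\hat S(z)\,|\Psi_y,\uparrow\rangle. \tag{21}$$

Bras here denote transposes. The row operator $\langle+|\hat S(z)|{\uparrow}\rangle$ equals $\langle{\uparrow}|S(x/z)|+\rangle$ by crossing. It therefore has norm at most one on both boundary circles, and hence on the whole annulus. The same identity gives $X(z;y,y')=X(x/z;y',y)$.

Let $\Pi(z)$ be the projector (19) for the $N+1$ columns $(z,1,\dots,1)$ with boundary parameter $y$. For real fields and $|z|=1$ we claim that the two ends decouple, in the sense that

$$X(z;y,y')\approx\langle+,\Psi_{y'}|\,\Pi(1/z)\,\hat S(z)\,|\Psi_y,\uparrow\rangle. \tag{22}$$

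To prove this, let $\mathcal N$ belong to the columns $(1/z,1,\dots,1)$, and put

$$\mathcal N_L=1\otimes\mathcal N_{y'},\qquad \mathcal N_R=\hat S(z)(\mathcal N_y\otimes1)\hat S(z)^{-1},\qquad \mathcal N_{LR}=\mathcal N_L+\mathcal N_R-\mathcal N.$$

The vector $\varphi_L=|+,\Psi_{y'}\rangle$ is annihilated by $\mathcal N_L$, and $\varphi_R=\hat S(z)|\Psi_y,\uparrow\rangle$ is annihilated by $\mathcal N_R$. By (i), $\mathcal N_L-\mathcal N$ is a left operator. Since $\hat S(z)$ moves the extra column from right to left, (ii) shows that $\mathcal N_R-\mathcal N$ is a right operator.

The Lieb–Robinson bound [16] implies that conjugation by $e^{isH}$ preserves localisation for $|s|\le2\pi$, whenever $H$ is a Hermitian sum of localised terms. Consequently $\mathcal N$ and $\mathcal N_R$ generate the same evolution of a left operator, up to $\approx$. Differentiating the right side in $s$ then verifies that

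$$e^{is\mathcal N_{LR}}\approx e^{is\mathcal N_L}\,e^{-is\mathcal N}\,e^{is\mathcal N_R}. \tag{23}$$

Taking $s=2\pi$ shows that the spectrum of $\mathcal N_{LR}$ is exponentially close to the integers. At $z=1$, property (ii) gives $\mathcal N_{LR}\approx\mathcal N_{y'}$ on sites $2,\dots,N$, which is nonnegative. By continuity in $z$, no negative integer can occur anywhere on the circle.

Equation (23) now gives $\langle\varphi_L|e^{is\mathcal N_{LR}}|\varphi_R\rangle\approx\langle\varphi_L|e^{-is\mathcal N}|\varphi_R\rangle$. Multiply by $e^{ims}$ with $m\ge1$ and integrate over $s$. The left side is negligible, and the right side is the contribution of the eigenspace $\mathcal N=m$ to $\langle\varphi_L|\varphi_R\rangle$. There are only $O(N)$ such eigenspaces, so (22) follows.

Our first functional relation is a finite-size form of the boundary difference equations of [9]. Write (22) at $1/z$, and insert $T(z|1,\dots,1,z)$ to the right of $\hat S(1/z)$. Because of the projector it acts as $\tau\approx1$. On the other hand, (12) gives $\hat S(1/z)\,T(z|1,\dots,1,z)=K_1(z)\hat S(z)\Gamma_{N+1}(z)$, and (11) gives $\Pi(z)K_1(z)=K_1(z)\Pi(1/z)$. Using (22) once more,

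$$X(1/z;y,y')\approx K_+(z)\,\Gamma_\uparrow(z)\,X(z;y,y'),\qquad|z|=1. \tag{24}$$

From (8) and (9), the $y$-dependent part of $\log K_+(z)$ is

$$\sum_{n\ge1}A_n(1-x^{2n})\,e_n(y)\,(z^n-z^{-n}),\qquad A_n=\frac{(-1)^n}{n(1+x^n)[1+(-x)^n][1-(-q)^n]}. \tag{25}$$

The remaining factor in (24) has winding number zero, and its logarithm has the form $\sum_n\epsilon_n(z^n-z^{-n})$. Thus (24) and crossing are solved exactly by the zero-free function $E(z;y,y')$ given by

$$\log E=-\sum_{n\ge1}A_n\left[e_n(y)(z^n+x^{2n}z^{-n})+e_n(y')x^n(z^n+z^{-n})\right]-\sum_{n\ge1}\epsilon_n\frac{z^n+x^nz^{-n}}{1-x^n}. \tag{26}$$

The Laurent coefficients $r_n$ of $X/E$ obey both $r_n\approx r_{-n}$ and $x^nr_n\approx x^{-n}r_{-n}$. They therefore tend to zero for $n\neq0$.

By (19) and Montel's theorem we may pass to a subsequence of $N$ along which $O$ and $X$ converge to analytic functions. We keep the same names for the limits. Then $X=\mathcal C(y,y')E(z;y,y')$ with $\mathcal C$ symmetric. This holds for real fields, and hence for all $y,y'$.

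The second relation comes from the point $z=y$, where $K(y)\propto|+\rangle\langle+|$. The extra column then freezes and is absorbed into the boundary, as in the fusion of defects with boundaries [17]. Take $y$ real with $1-\delta<y<1$, and $y'$ with real field. Both sides of (22) are analytic and uniformly bounded for $1-\delta\le|z|\le1$. By the three-circles theorem, their difference also tends to zero at $z=y$. Equation (5) gives

$$\langle+|_1\,\mathcal K(\zeta|1/y)=K'_2(\zeta)\,\langle+|_1. \tag{27}$$

The matrix $K'$ again solves (5), obeys $K'(\zeta)K'(1/\zeta)=1$, and commutes with $\sigma^x$.

At $\zeta=x/y$ the left factor of $\mathcal K(\zeta|1/y)$ is proportional to $|\omega\rangle\langle\omega|$, so $K'_-$ vanishes there. By crossing and (6), $K'_+$ is there a nonzero multiple of $[c+a(2\xi)]K_+(\xi)\ne0$. Now put $v=\lambda-\xi$ in (5). Its $\langle-+|\cdot|+-\rangle$ element is a nontrivial linear equation which fixes $K'_-(u)/K'_+(u)$. The matrix $K$ with parameter $x/y$ obeys the same equation, so $K'$ is a scalar multiple of it.

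This scalar has winding number zero. Indeed $K_+$ has winding number zero by (8), while $K'_+$ is nonzero on the circle for all $x$ and equals $1$ at $x=0$. It follows that $\langle+|_1\Pi(1/y)=P_{x/y}\langle+|_1$, and (22) becomes

$$\mathcal C(y,y')\,E(y;y,y')=w(y)\,O(x/y,y'),\qquad w(y)=X(y;y,x/y). \tag{28}$$

This relation continues analytically to $x<|y|<1$ and $q<|y'|<1$.

We must check that $w$ does not vanish identically. At $y=\sqrt x$ both boundary matrices in $T(\sqrt x)$ have rank one. Thus $T(\sqrt x)=4\mathbf B^2/(\kappa_h\kappa_0)$, where $\mathbf B=\langle+|\hat S(\sqrt x)|{\uparrow}\rangle$. The Perron vector of $\mathbf B^2$ is an eigenvector of $\mathbf B$, so $w(\sqrt x)^2=\kappa_h(\sqrt x)\kappa_0(\sqrt x)/4\neq0$.

It remains to solve (28). Define

$$B_n=-\frac{A_n(1-q^n)}{1-(q/x)^{2n}},\qquad O_*(y,y')=\exp\sum_{n\ge1}B_n\,e_n(y)\,e_n(y'). \tag{29}$$

With this choice, $B_ne_n(x/y)+A_nx^n(y^n+y^{-n})$ is a multiple of $e_n(y)$. Hence $O_*(x/y,y')/E(y;y,y')$ is symmetric in $y,y'$, apart from a zero-free factor depending on $y$ alone. Absorb that factor into $w$, and put $D=O/O_*$. The symmetry of $\mathcal C$ then gives

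$$w(y)\,D(x/y,y')=w(y')\,D(x/y',y).$$

Since $O(y,y)=1$, the ratio $\Delta(y,y')=D(y,y')^2/[D(y,y)D(y',y')]$ is analytic for $q<|y|,|y'|<1$. The factors $w$ cancel from it, leaving

$$\Delta(x/y,x/y')=\Delta(y,y')=\Delta(q/y,y')=\Delta(y,q/y'). \tag{30}$$

Expand $\Delta=\sum d_{mn}y^my'^n$. Equation (30) requires $d_{-m,-n}=x^{m+n}d_{mn}=q^{m+n}d_{mn}$, so $d_{mn}=0$ unless $m+n=0$. It also requires $d_{-m,m}=q^md_{mm}$, which vanishes for $m\ne0$. Thus $\Delta$ is constant, and equal to $\Delta(y,y)=1$.

Every subsequence has the same limit, so the full sequence converges, and we arrive at

$$\lim_{N\to\infty}O(y,y')=\exp\Big\{-\frac12\sum_{n\ge1}B_n\,[e_n(y)-e_n(y')]^2\Big\}. \tag{31}$$

Putting $y'=-y$ gives the surface magnetization,

$$\log m_1=-2\sum_{n\ \mathrm{odd}}\frac{(1-q^n)\,(y^n+q^ny^{-n})^2}{n\,(1+q^n)(1-x^{2n})(1-q^{2n}x^{-2n})}, \tag{32}$$

where $n=1,3,5,\dots$ This holds throughout the ordered phase and for every $J_s$. The plain free edge is $y=\sqrt x$.

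Two checks are available. For the free Ising edge we have $q=x^2$ and $y=\sqrt x$, and the sum reduces to $-2\sum x^n(1+x^n)^2/[n(1-x^{4n})]$. This is exactly the product of Davies and Peschel [7], which equals $m_1=(1-\sinh^{-2}2J)^{1/2}$.

Secondly, $\Psi_y$ is the ground state of the XYZ chain generated by $T'(1)$, so (31) is also the overlap of its ground states in two transverse boundary fields. With the $zz$ coupling set to one, this chain has couplings $J_{x,y}=(kc^2\pm1)g(\lambda)/c$ and boundary field $h_0=h\,g(\lambda)$. Equation (32) expands as $1-m_1=\frac12h_0^2(1+J_x^2+\frac14J_y^2+\cdots)$. This agrees with ordinary second-order perturbation theory in $J_x$ and $J_y$.

The critical behaviour is read off by writing (32) as

$$\log m_1=-\frac\pi I\sum_{n\ \mathrm{odd}}G\Big(\frac{n\pi}{2I}\Big),\qquad
G(v)=\frac{\tanh(vI'/2)\,\cosh^2[v(\frac12I'-\xi)]}{v\,\sinh(v\lambda)\,\sinh[v(I'-\lambda)]}. \tag{33}$$

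At criticality $I\to\infty$ and $I'\to\pi/2$. The conjugate nome $p=e^{-2\pi I/I'}$ vanishes linearly with the reduced temperature $t$ [1]. The function $G$ is even, and behaves as $G_0/v^2$ at the origin, where $G_0=I'/[2\lambda(I'-\lambda)]$.

This double pole contributes exactly $-\pi G_0I/2=\beta_1\log p$ to (33), with $\beta_1$ given by (1). The remainder is a convergent Riemann sum. Moreover $\mu$ differs from its critical value by $O(p^{1/2})$, which does not affect the leading term. For any fixed finite $J_s$ we therefore have

$$m_1\sim\mathcal A\,p^{\beta_1},\qquad\log\mathcal A=-\int_0^\infty\Big[G(v)-\frac{G_0}{v^2}\Big]dv, \tag{34}$$

with $G$ evaluated at the critical point. The surface coupling enters only through the amplitude.

Equation (33) also describes the crossover to a fixed edge. Put $\xi=\frac12I'+i(I-\eta)$ with $\eta$ fixed, so that $e^{-2J_s}\sim4\sin(\mu/2)\,p^{1/2}\sinh2\eta$. The $\cosh^2$ in (33) becomes $\sin^2(v\eta)$ at the summation points, and

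$$\log m_1\to-\int_0^\infty\frac{\tanh(\pi v/4)\,\sin^2(v\eta)}{v\,\sinh(\mu v/2)\,\sinh[(\pi-\mu)v/2]}\,dv. \tag{35}$$

The crossover variable is thus $e^{-2J_s}/|t|^{1/2}$ for every $\mu$.

In summary, we have obtained the surface magnetization (32) of the eight-vertex model, and from it the exponent $\beta_1=\pi^2/[8\mu(\pi-\mu)]$. At $\mu=\pi/2$ this is the Ising value $\frac12$ [6]. With $\nu=\pi/2\mu$ and the energy dimension $x_\varepsilon=2-1/\nu$, it gives $\beta_1/\nu=1/(2x_\varepsilon)$. This is the relation conjectured for the Ashkin–Teller model [12]. If surface scaling [5] is assumed, the remaining magnetic exponents follow, for instance $\eta_\parallel=\pi/[2(\pi-\mu)]$ and $\gamma_{11}=\nu(1-\eta_\parallel)$. We have not derived these independently.

Finally, our edge runs along a line of the vertex lattice, which is the geometry of the homogeneous double-row transfer matrix. The rotated lattice drawn in [4] requires real alternating column rapidities. We expect (32) to hold there as well, but the estimates above do not cover that case.

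---

[1] R. J. Baxter, *Exactly Solved Models in Statistical Mechanics* (Academic, London, 1982), Chap. 10.

[2] F. Y. Wu, Phys. Rev. B **4**, 2312 (1971); L. P. Kadanoff and F. J. Wegner, Phys. Rev. B **4**, 3989 (1971).

[3] J. D. Johnson, S. Krinsky and B. M. McCoy, Phys. Rev. A **8**, 2526 (1973).

[4] M. T. Batchelor and Y. K. Zhou, *Surface critical phenomena and scaling in the eight-vertex model*, cond-mat/9510152.

[5] K. Binder, in *Phase Transitions and Critical Phenomena*, edited by C. Domb and J. L. Lebowitz (Academic, London, 1983), Vol. 8; H. W. Diehl, *ibid.*, Vol. 10 (1986).

[6] B. M. McCoy and T. T. Wu, Phys. Rev. **162**, 436 (1967).

[7] B. Davies and I. Peschel, cond-mat/9610212, Sec. 4.4.

[8] G. Cava, A. Giuliani and R. L. Greenblatt, arXiv:2408.12923.

[9] M. Jimbo, R. Kedem, H. Konno, T. Miwa and R. Weston, hep-th/9502060; Y. Hara, math-ph/9910046.

[10] Z. Xin, J. Cao, W.-L. Yang and Y. Wang, arXiv:2404.19240.

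[11] R. Weston, J. Stat. Mech. (2011) P12002; C. Abetian, N. Kitanine and V. Terras, arXiv:2409.15194; G. Niccoli and V. Terras, arXiv:2608.22365.

[12] G. von Gehlen and V. Rittenberg, J. Phys. A **20**, 227 (1987); F. C. Alcaraz, M. N. Barber, M. T. Batchelor, R. J. Baxter and G. R. W. Quispel, J. Phys. A **20**, 6397 (1987). For recent numerical work see C. Chatelain, arXiv:2510.21269.

[13] H. J. de Vega and A. González-Ruiz, J. Phys. A **27**, 6129 (1994); T. Inami and H. Konno, J. Phys. A **27**, L913 (1994).

[14] E. K. Sklyanin, J. Phys. A **21**, 2375 (1988).

[15] E. Ilievski, M. Medenjak, T. Prosen and L. Zadnik, J. Stat. Mech. (2016) 064008.

[16] M. B. Hastings and T. Koma, Commun. Math. Phys. **265**, 781 (2006); B. Nachtergaele and R. Sims, Commun. Math. Phys. **265**, 119 (2006). The separation of positive and negative frequencies used after (23) is modelled on their proofs of exponential clustering.

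[17] Z. Bajnok and A. George, Int. J. Mod. Phys. A **21**, 1063 (2006).
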